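# The subfield codes of the Glynn, Payne and Cherowitzo hyperoval codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heng and Ding determined the weight distributions of the binary subfield codes of the translation and Segre hyperoval codes, and asked for the minimum distances and weight distributions for the other hyperovals. For every odd $m\ge5$ we determine the complete weight distribution for the Glynn hyperovals, and the exact minimum distance and Walsh spectrum for the Payne and Cherowitzo hyperovals. We also obtain the full cross-correlation distribution of the decimation $2^{(m+3)/2}+3$, which proves a conjecture of Ding.

## 1. Introduction

Throughout, $m\ge5$ is odd, $q=2^m$, $F=\mathbb F_q$ and $\sigma=2^{(m+1)/2}=\sqrt{2q}$. Let $\operatorname{Tr}$ be the absolute trace of $F$, and let $\chi(x)=(-1)^{\operatorname{Tr}x}$.

An o-polynomial $f$ defines the hyperoval $\{(f(x),x,1):x\in F\}\cup\{(1,0,0),(0,1,0)\}$. The binary subfield code of its hyperoval code is
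$$\mathcal C_f=\Big\{\big((\operatorname{Tr}(af(x)+bx)+c)_{x\in F},\ \operatorname{Tr}a,\ \operatorname{Tr}b\big):a,b\in F,\ c\in\mathbb F_2\Big\}.$$
Put $W_f(a,b)=\sum_{x\in F}\chi(af(x)+bx)$. Each pair $(a,b)$ gives two words, of weights
$$\tfrac q2\pm\tfrac12W_f(a,b)+i,\tag{1}$$
where $i\in\{0,1,2\}$ is the number of nonzero entries of $(\operatorname{Tr}a,\operatorname{Tr}b)$.

We consider the following standard o-polynomials, with exponents read modulo $q-1$.

| Family | $f(x)$ |
|---|---|
| Glynn I | $x^{3\sigma+4}$ |
| Glynn II | $x^{\sigma+2^k}$, where $4k\equiv1\pmod m$ |
| Payne | $x^{1/6}+x^{1/2}+x^{5/6}$ |
| Cherowitzo | $x^\sigma+x^{\sigma+2}+x^{3\sigma+4}$ |

### Previous results

Heng and Ding [6] found the weight distribution of $\mathcal C_f$ for $f=x^2$ and $f=x^6$. They left the other families open, remarking that it "seems hard to determine the minimum distances …, let alone their weight distributions". Later extensions, such as [14, 15], concern planar or (almost) bent functions. Glynn II is a Gold function up to a field automorphism, so it behaves exactly like $x^6$.

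For the other three families, the strongest results we know are those of Wang, Xiong, Yuan, Qiu, Zheng and He [13]. In each case $W_f(a,b)\in\{0,\pm\sigma,\pm2\sigma\}$ for $(a,b)\ne(0,0)$. For Glynn I and Cherowitzo they deduce this from [7], and for Payne it follows from the theory of quadratic forms. This gives the lower bound $q/2-\sigma$ for the minimum distance.

For Glynn I they also compute the third moment, express the spectrum in terms of one undetermined count, and show that all five values occur for certain infinite families of $m$. They leave open Ding's conjecture [2, Conjecture 19], which amounts to saying that three values occur for $m=5,7$ and five for every odd $m\ge9$.

### New results

Define
$$G_m=\sum_{x\ne0}\chi(x^3+x^{-1}),\qquad K_m=\sum_{x\ne0}\chi(x+x^{-1}),\qquad C_m=\sum_x\chi(x^3+x).$$
These sums are known explicitly [8, 11]. The numbers $-G_m$ and $-K_m$ are the sums of the $m$-th powers of the roots of $X^4+X^3+2X+4$ and $X^2+X+2$, respectively. All these roots have modulus $\sqrt2$. Also $C_m=\left(\frac2m\right)\sigma$, with the Jacobi symbol. Put
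$$N=\frac{q+1+3G_m-2K_m-2C_m}{48},\qquad M=\frac q2-4N,\qquad \theta=\begin{cases}1,&3\mid m,\\0,&3\nmid m.\end{cases}$$
For $m=5,7,9$ the triple $(G_m,K_m,C_m)$ is $(-9,11,-8)$, $(-41,-13,16)$, $(7,-5,32)$, so $N=0,0,10$. In general
$$|48N-q-1|\le(16+2\sqrt2)\sqrt q<19\sqrt q.\tag{2}$$
Hence $N>0$ exactly when $m\ge9$.

**Theorem A.** *For Glynn I, the code $\mathcal C_f$ has dimension $2m+1$. It has one word of weight $0$ and one of weight $q$. The other weights have the following multiplicities, each entry applying to both signs.*

| Weight | $i=0$ | $i=1$ | $i=2$ |
|---|---|---|---|
| $\frac q2\pm\sigma+i$ | $\frac{(q-4)N+\theta q}4$ | $\frac{q(N-\theta)}2$ | $\frac{q(N+\theta)}4$ |
| $\frac q2\pm\frac\sigma2+i$ | $\frac{(q-4)M+(1-\theta)q}4$ | $\frac{q(M-1+\theta)}2$ | $\frac{q(M+1-\theta)}4$ |
| $\frac q2+i$ | $\frac{(q-2)(q+4)}4+\frac{3N(q-4)}2$ | $\frac{q(q+2)}2+3Nq$ | $\frac{q(q-2)}4+\frac{3Nq}2$ |

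*The minimum distance is $q/2-\sigma/2$ for $m=5,7$, and $q/2-\sigma$ for $m\ge9$.*

Replacing $N$ and $\theta$ by $0$ gives the distribution for Glynn II and recovers the table of [6] for the Segre hyperoval.

**Theorem B.** *For the Payne and Cherowitzo polynomials and every odd $m\ge5$, the code $\mathcal C_f$ has parameters exactly*
$$[\,2^m+2,\ 2m+1,\ 2^{m-1}-2^{(m+1)/2}\,].$$

**Theorem C.**

1. *For Glynn I, the number $n_j$ of $b\in F$ with $W_f(1,b)=j\sigma$ is given by*
$$n_{\pm2}=\frac N2\pm\frac{\theta\sigma}8,\qquad n_{\pm1}=\frac M2\pm\frac{(1-\theta)\sigma}4,\qquad n_0=\frac q2+3N.$$
*In particular, Conjecture 19 of [2] is true.*

2. *For Payne and for Cherowitzo, the number $L_j$ of pairs $(a,b)\ne(0,0)$ with $W_f(a,b)=j\sigma$ is given by*
$$L_{\pm2}=\frac{(q-2)(q\pm2\sigma)}{96}-n_{\pm2},\qquad L_{\pm1}=\frac{(q-1)(q\pm\sigma)}4-3L_{\pm2}-L_{\mp2}.$$
*All remaining nonzero pairs have $W_f(a,b)=0$.*

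The main tool concerns the sum
$$S(a,b,c)=\sum_{x\in F}\chi(ax^{2\sigma+3}+bx^{\sigma+1}+cx).$$
Its value distribution over all of $F^3$ is known. Our problems involve slices of $F^3$, so we need to know where the largest values occur.

Call $(a,b,c)$ *extreme* if $|S(a,b,c)|=2\sigma$. Call a set $\{h_1,h_2,h_3\}\subset F$ *admissible* if $h_1+h_2+h_3=1$ and $\operatorname{Tr}(h_i^{\sigma+1})=0$ for each $i$. Write $e_2=h_1h_2+h_1h_3+h_2h_3$ and $e_3=h_1h_2h_3$.

**Theorem D.** *A triple $(a,b,c)$ is extreme if and only if*
$$a=r^{\sigma+1},\qquad b^\sigma=r^\sigma e_2,\qquad c=r^{\sigma-1}e_3$$
*for some $r\in F^*$ and some admissible set. Both $r$ and the set are then unique.*

For Payne and Cherowitzo, Theorem C gives the weight distribution on the first $q$ coordinates, but we do not determine the full weight distribution of $\mathcal C_f$. We do not treat the two remaining known infinite families, Subiaco and Adelaide.

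## 2. Notation and quoted results

Write $\bar x=x^\sigma$. Then $\bar{\bar x}=x^2$, so $x\mapsto\bar x$ generates the automorphism group of $F$. Consequently $x\mapsto x+\bar x$ has kernel $\mathbb F_2$ and image $\ker\operatorname{Tr}$.

Since $(\sigma+1)(\sigma-1)\equiv1\pmod{q-1}$, the substitution $t=x\bar x$ is bijective and gives
$$S(a,b,c)=\sum_t\chi(at^{\sigma+1}+bt+ct^{\sigma-1}).\tag{3}$$
Hence
$$S(a,b,c)=S(aH\bar H,\ bH,\ c\bar H/H)\qquad(H\in F^*).\tag{4}$$

Let $Q(x)=\operatorname{Tr}(x\bar x)$. Its polar form $\Phi(x,y)=\operatorname{Tr}((x+x^2)\bar y)$ has radical $\mathbb F_2$, and $Q(x+1)=Q(x)+1$. Finally put
$$R(a,b,c)=\sum_y\chi(ay^5+by^3+cy).$$

We use the following published results.

**(F1)** [12, Ch. 15] Suppose a quadratic form on $\mathbb F_2^m$ has a polar form with radical of dimension $k$. Its character sum is $\pm2^{(m+k)/2}$ if the form vanishes on the radical, and $0$ otherwise. In particular, for $\alpha\neq0$ the sum
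$$\Gamma(\alpha,\beta)=\sum_\mu\chi(\alpha\mu\bar\mu+\beta\mu)$$
is $\pm\sigma$ if $\operatorname{Tr}(\beta\alpha/\bar\alpha)=1$, and $0$ otherwise.

**(F2)** (Chang et al. [1]; Hollmann and Xiang [7].) The sums $S$ and $R$ have the same value distribution on $F^3$, namely the one given by the dual of the triple-error-correcting BCH code [12]. On nonzero triples their values lie in $\{0,\pm\sigma,\pm2\sigma\}$. The value $\pm2\sigma$ is taken $(q-1)(q-2)(q\pm2\sigma)/96$ times. Thus there are $q(q-1)(q-2)/48$ extreme triples.

**(F3)** (Johansen and Helleseth [8]; restated in [11].) The number of $b\in F$ with $R(1,b,0)=\pm2\sigma$ is $N/2\pm\theta\sigma/8$. We use this only for the Payne polynomial.

**(F4)** [4; see also 5, Lemma 3] If $f(x)=x^d$ permutes $F$, then $\sum_bW_f(1,b)^k$ equals $q$, $q^2$, $\rho q^2$ for $k=1,2,3$, respectively. Here $\rho=\#\{x:f(x)+f(x+1)=1\}$.

We also need the following identity.

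**Lemma 1.** *For an automorphism $\phi$ of $F$, the sum $\sum_{x\ne0}\chi(x\phi(x)+1/x)$ depends only on the group generated by $\phi$. In particular, $\sum_{x\neq0}\chi(x\bar x+1/x)=G_m$.*

This was conjectured by Johansen, Helleseth and Kholosha [9], and a proof is given in a preprint of Garnek [3]. We claim no novelty for the statement. Section 7 gives a self-contained proof.

## 3. Proof of Theorem D

To a triple with $a\ne0$ attach the cubic
$$p(X)=\bar aX^3+aX^2+\bar bX+c.$$

**Lemma 2.** *Fix $a\ne0$, and consider the $q$ pairs $(b,c)$ with $p(1)=0$. If $\operatorname{Tr}a=1$, then $S(a,b,c)=0$ for all of them. If $\operatorname{Tr}a=0$, then exactly $q/8$ of them give extreme triples.*

*Proof.* These pairs are parametrized by $\beta=a+c=\bar a+\bar b\in F$. For $x\in F$ put
$$y=\bar x,\qquad \mu=1+x+x^2y,\qquad z=x\bar\mu=x+xy+x^3y^2.$$
Then $\bar z=y\mu^2$, and
$$\mu\bar\mu+z=(1+x^2y)(1+y+x^2y^2)=1+y+x^2y+x^4y^3=1+\bar z.$$
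So $(z,\mu)$ belongs to
$$Z=\{(z,\mu)\in F^2:z+\bar z=\mu\bar\mu+1\}.$$
Each $z$ determines exactly one $\mu$, so $|Z|=q$. Taking traces shows that $\mu\ne0$ on $Z$. Since $x=z/\bar\mu$, the map $x\mapsto(z,\mu)$ is a bijection $F\to Z$.

We have
$$az+\beta(\mu+1)=ax^3y^2+axy+cx+\overline{(a+b)xy},$$
which has the same trace as $ax^3y^2+bxy+cx$. Therefore
$$S(a,b,c)=\sum_{(z,\mu)\in Z}\chi\big(az+\beta(\mu+1)\big).$$
The involution $z\mapsto z+1$ preserves $Z$, so this sum vanishes if $\operatorname{Tr}a=1$.

Suppose $\operatorname{Tr}a=0$. Choose $\alpha$ with $\alpha+\bar\alpha=\bar a$. Then $\alpha\notin\mathbb F_2$, and $\operatorname{Tr}(az)=\operatorname{Tr}(\alpha(z+\bar z))$. Each $\mu$ occurs in $1+\chi(\mu\bar\mu+1)$ points of $Z$. Hence
$$\begin{aligned}S(a,b,c)&=\sum_\mu\big(1+\chi(\mu\bar\mu+1)\big)\,\chi\big(\alpha(\mu\bar\mu+1)+\beta(\mu+1)\big)\\&=\chi(\alpha+\beta)\big(\Gamma(\alpha,\beta)-\Gamma(\alpha+1,\beta)\big).\end{aligned}$$
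Parseval's identity, applied to the first line, gives $\sum_\beta S^2=q\cdot4\cdot\frac q2=2q^2$.

Since $\alpha/\bar\alpha\ne(\alpha+1)/(\bar\alpha+1)$, (F1) shows that exactly one of the two sums $\Gamma$ is nonzero for precisely $q/2$ values of $\beta$. These values contribute $q^2$ to $\sum_\beta S^2$. For every other $\beta$ we have $S^2\in\{0,8q\}$. So $S^2=8q$ for exactly $q/8$ values of $\beta$. ∎

The cubic of the triple on the right of (4) takes the value $(\bar H/H)\,p(H)$ at $1$. Lemma 2 therefore has two consequences.

- If $(a,b,c)$ is extreme, $a\neq0$, and $H\ne0$ is a root of $p$ in $F$, then $\operatorname{Tr}(aH\bar H)=0$.
- The number of pairs consisting of an extreme triple with $a\neq 0$ and a root $H\in F^*$ of its cubic is
$$(q-1)\Big(\frac q2-1\Big)\frac q8=3\cdot\frac{q(q-1)(q-2)}{48}.$$

By (F2), this is three times the number of all extreme triples. A cubic has at most three roots. So every extreme triple has $a\ne0$, and its cubic has three distinct roots $H_1,H_2,H_3\in F^*$.

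Write $a=r\bar r$ and $h_i=rH_i$. Then $Q(h_i)=0$, and
$$\frac r{\bar r}\,p(X/r)=X^3+X^2+\frac{\bar b}{\bar r}X+\frac{cr}{\bar r}.$$
Thus $\{h_1,h_2,h_3\}$ is admissible and $(a,b,c)$ has the stated form. Uniqueness is clear, since $a$ determines $r$, and then $b,c$ determine $e_2,e_3$.

We have injected the extreme triples into the pairs $(r,\text{admissible set})$. For the converse it suffices to show that there are exactly $q(q-2)/48$ admissible sets.

The zeros of $Q$ form a system of representatives for the symplectic space $F/\mathbb F_2$, which has $q/2$ elements. If $Q(h_1)=Q(h_2)=0$, then
$$Q(1+h_1+h_2)=1+\Phi(h_1,h_2).$$
So there are $(q/2-1)(q/4)$ ordered triples of zeros of $Q$ with sum $1$. Their entries are distinct, because $Q(1)=1$. Dividing by $6$ gives $q(q-2)/48$. ∎

## 4. Proof of Theorem C

### 4.1. Glynn I

Since $x^{3\sigma+4}=\overline{x^{2\sigma+3}}$, we have $W_f(1,c)=S(1,0,c)$. By Theorem D, the number $N'=n_2+n_{-2}$ equals the number of admissible sets with $e_2=0$. We show that $N'=N$.

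Put $w_i=h_i+1$. The conditions $\sum h_i=1$ and $e_2=0$ become
$$w_1+w_2+w_3=0,\qquad w_1w_2+w_1w_3+w_2w_3=1.\tag{5}$$
Summing over the ordered solutions of (5), we get
$$48N'=\sum\ \prod_{i=1}^3\big(1-\chi(w_i\bar w_i)\big).\tag{6}$$

Let $T(z)=z+z^q$ on $\mathbb F_{q^2}$, let $U=\{\zeta:\zeta^{q+1}=1\}$, and let $\omega\in U$ have order $3$. The map $z\mapsto(T(\omega^iz))_{i=1,2,3}$ is a bijection from $\mathbb F_{q^2}$ onto the triples in $F^3$ with sum $0$. The second elementary symmetric function of the image is $z^{q+1}$. So the solutions of (5) are $w_i=T(\omega^i\zeta)$ with $\zeta\in U$, each obtained once.

Choose $\tau\in\{\sigma,-\sigma\}$ with $\tau\equiv-1\pmod3$. Since $T(\zeta)=\zeta+\zeta^{-1}$ on $U$,
$$w_i\bar w_i=T(\zeta^{1+\tau})+T(\omega^{2i}\zeta^{1-\tau}).$$
In particular,
$$w_1\bar w_1+w_2\bar w_2=T(\zeta^{1-\tau}),\qquad \sum_iw_i\bar w_i=T(\zeta^{1+\tau}).$$

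Now $(1+\tau)(1-\tau)\equiv3\pmod{q+1}$ and $3\nmid1-\tau$. Hence $\zeta\mapsto\zeta^{1-\tau}$ permutes $U$, and this substitution turns $\zeta^{1+\tau}$ into $\zeta^3$. Expanding (6) and using the symmetry of (5) gives
$$48N'=q+1-3\sum_{\zeta\in U}\chi\big(T(\zeta)^{\sigma+1}\big)+3\sum_{\zeta\in U}\chi\big(T(\zeta)\big)-\sum_{\zeta\in U}\chi\big(T(\zeta^3)\big).$$

An element $w\in F^*$ has $1-\chi(1/w)$ preimages in $U$ under $T$, and $0$ has one. So the first sum is $-\sum_{w\ne0}\chi(w\bar w+1/w)$, which is $-G_m$ by Lemma 1. Likewise the second sum is $-K_m$.

For the third sum, each $w\in F$ equals $x+x^{-1}$ for exactly two elements $x$ of the disjoint union $F^*\sqcup U$, and then $x^3+x^{-3}=w^3+w$. Cubing permutes $F^*$, so the third sum is $2C_m-K_m$. Therefore
$$48N'=q+1+3G_m-2K_m-2C_m=48N.$$

The rest is a moment calculation, as in [13]. The identity
$$x^{2\sigma+3}+(x+1)^{2\sigma+3}+1=(x^2+x+1)(x^{2\sigma}+x)$$
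gives $\rho=2^{\gcd(m,3)}=2+6\theta$. By (F4),
$$n_1+n_{-1}+4N=\frac q2,$$
$$(n_1-n_{-1})+2(n_2-n_{-2})=\frac\sigma2,\qquad (n_1-n_{-1})+8(n_2-n_{-2})=\frac{\rho\sigma}4.$$
Together with $n_2+n_{-2}=N$ and $\sum n_j=q$, these give the stated values.

Ding's conjecture concerns the code $\{(\operatorname{Tr}(ay))_{y\in D}:a\in F\}$, where $D$ is the image of the two-to-one map $f(x)+ux$ and $u\ne0$. For $a\ne0$ its weights are $(q-W_f(a,au))/4$.

Both $d=3\sigma+4$ and $d-1=3(\sigma+1)$ are prime to $q-1$. So the values $W_f(a,au)=W_f(1,ua^{1-1/d})$ run through the $W_f(1,b)$ with $b\ne0$. For $m=5,7$ this gives the conjectured three weights $q/4$ and $(q\mp\sigma)/4$, with multiplicities $q/2-1$ and $(q\pm\sigma)/4$.

For $m=9$ we have $n_2=9$, $n_{-2}=1$ and $n_{\pm1}=108$. For $m\ge11$ we have $\sqrt q>45$, and (2) gives
$$96\,n_{\pm2}>q-36\sqrt q>0,\qquad 24\,n_{\pm1}>5q-1-28\sqrt q>0.$$
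Also $n_0>1$. So all five weights occur for every $m\ge9$, as conjectured.

### 4.2. Cherowitzo and Payne

The Cherowitzo polynomial is $\overline{x+x^{\sigma+1}+x^{2\sigma+3}}$. For the Payne polynomial substitute $x=y^6$. This gives
$$W_{\rm Ch}(\bar a,b)=S(a,a,a+b),\qquad W_{\rm P}(a,b^2)=R(a,a+b,a).\tag{7}$$

The action (4) of $F^*$ on nonzero triples is free. By (F2), exactly $(q-2)(q\pm2\sigma)/96$ orbits have $S=\pm2\sigma$, and all of them have $a\ne0$. Of these, $n_{\pm2}$ have $b=0$. Every orbit with $ab\ne0$ contains exactly one triple whose first two entries are equal. This gives $L_{\pm2}$ for Cherowitzo.

For Payne use the free action $(a,b,c)\mapsto(aH^5,bH^3,cH)$, which preserves $R$. By (F1), $|R|=2\sigma$ forces $a\ne0$. By (F3), exactly $n_{\pm2}$ orbits with $R=\pm2\sigma$ have $c=0$. Every orbit with $ac\ne0$ contains exactly one triple whose first and last entries are equal. This gives the same $L_{\pm2}$.

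In both cases, orthogonality of characters gives
$$\sum_{(a,b)\ne(0,0)}W_f=q^2-q,\qquad\sum_{(a,b)\ne(0,0)}W_f^2=q^3-q^2.$$
These two equations give the stated $L_{\pm1}$. ∎

## 5. Proof of Theorem A

For all our polynomials, $|W_f(a,b)|\le2\sigma<q$ when $(a,b)\ne(0,0)$. So $\dim\mathcal C_f=2m+1$.

Let $f=x^d$ be the Glynn I polynomial. For $j=1,2$ put
$$P_j=\{(a,b):|W_f(a,b)|=j\sigma\},\qquad \nu_j=n_j+n_{-j},\qquad D_j=j\sigma(n_j-n_{-j}).$$
By Theorem C,
$$(\nu_1,D_1)=(M,(1-\theta)q),\qquad(\nu_2,D_2)=(N,\theta q).$$

The sum $W_f(a,b)$ vanishes if exactly one of $a,b$ is zero. So the elements of $P_j$ are uniquely of the form $(\lambda^d,\lambda\beta)$, with $\lambda,\beta\neq0$ and $|W_f(1,\beta)|=j\sigma$. Thus $|P_j|=(q-1)\nu_j$. Summing over $\lambda$ first, we obtain
$$\sum_{P_j}\chi(a)=\sum_{P_j}\chi(b)=-\nu_j,\qquad \sum_{P_j}\chi(a+b)=\sum_\beta\big(W_f(1,\beta)-1\big)=D_j-\nu_j.$$
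Hence the numbers of pairs in $P_j$ with $i=0,1,2$ are
$$\frac{(q-4)\nu_j+D_j}4,\qquad\frac{q\nu_j-D_j}2,\qquad\frac{q\nu_j+D_j}4.$$
By (1), these are the first two rows of the table.

The total numbers of nonzero pairs with $i=0,1,2$ are $q^2/4-1$, $q^2/2$ and $q^2/4$. Subtracting the pairs in $P_1\cup P_2$ and doubling gives the last row. The minimum distance follows because $N=\theta=0$ for $m=5,7$, while $N>0$ for $m\ge9$. ∎

For Segre and Glynn II, (F1) gives $n_{\pm2}=0$. Then (F4) gives $\nu_1=q/2$ and $D_1=q$, so the same proof yields the table with $N=\theta=0$.

## 6. Proof of Theorem B

By (1), (7) and (F2), the minimum distance is at least $q/2-\sigma$. To prove equality we need a pair $(a,b)$ with
$$|W_f(a,b)|=2\sigma,\qquad\operatorname{Tr}a=\operatorname{Tr}b=0.\tag{8}$$

### 6.1. Payne, $m\ge9$

Since $N>0$, (F3) provides $\beta$ with $|R(1,\beta,0)|=2\sigma$. By (F1), the form $\operatorname{Tr}(y^5+\beta y^3)$ has a three-dimensional radical $V$ and vanishes on it. The subspace
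$$V'=\{w\in F:\operatorname{Tr}(w^4v)=0\text{ for all }v\in V\}$$
has dimension $m-3>4$. By the Chevalley–Warning theorem, the quadratic forms $\operatorname{Tr}(w^5)$ and $\operatorname{Tr}(\beta w^3)$ have a common zero $w\ne0$ in $V'$. By (7) and (F1),
$$W_{\rm P}\big(w^5,(w^5+\beta w^3)^2\big)=R(w^5,\beta w^3,w^5)=R(1,\beta,w^4)=\pm2\sigma.$$
This proves (8).

### 6.2. Cherowitzo, $m\ge9$

Since $N>0$, Section 4.1 provides a solution of (5) with $Q(w_i)=1$ for all $i$. Put $e=w_1w_2w_3$. For $r\in F$ let
$$h_i(r)=1+(r+1)w_i.$$
These three elements have sum $1$, and their other symmetric functions are $e_2=r^2$ and $e_3=r^2+e(r+1)^3$.

If $r\ne0$ and all $Q(h_i(r))$ vanish, then Theorem D shows that
$$\big(r\bar r,\ r\bar r,\ r\bar r+e(r+1)^3r^{\sigma-1}\big)$$
is extreme. By (7), it therefore suffices to find a nonzero common zero of the five functions
$$\varphi_i(r)=Q(h_i(r))=\operatorname{Tr}\big(w_i\bar w_i(r\bar r+r+\bar r)\big)\qquad(i=1,2,3),$$
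$$\varphi_4(r)=\operatorname{Tr}(r\bar r),\qquad\varphi_5(r)=\operatorname{Tr}\big(e(r^{\sigma+2}+r^{\sigma+1}+r^\sigma+r^{\sigma-1})\big).$$

Since $r^{\sigma+2}=\overline{r^{\sigma+1}}$, each of them has the form $\operatorname{Tr}(a'r^{\sigma+1}+b'r+c'r^{\sigma-1})$. By (3) and (F2), every function in their span has character sum divisible by $\sigma$. The number of common zeros is the average of these character sums. So it is a multiple of $\sigma/2^k$, where $k\le5$ is the dimension of the span.

For $m\ge11$ we have $\sigma\ge64$, so the number of common zeros is even.

For $m=9$ we have $\sigma=32$. Choose the $w_i$ to be the roots of $X^3+X+1$ in $\mathbb F_8\subset F$. They satisfy (5), and the elements $w_i\bar w_i=w_i^5$ are the roots of $X^3+X^2+1$. Hence $Q(w_i)=1$ and $\sum w_i\bar w_i=1$. Thus $\varphi_1+\varphi_2+\varphi_3=\varphi_4$ and $k\le4$, so the number of common zeros is again even.

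In both cases $r=0$ is a common zero, so there is another one. This proves (8).

### 6.3. The cases $m=5,7$

Write $F=\mathbb F_2(g)$, with $g^5=g^2+1$ for $m=5$ and $g^7=g+1$ for $m=7$. In the polynomial basis, the trace is the sum of the coefficients of $1$ and $g^3$ when $m=5$. It is the constant coefficient when $m=7$.

For Cherowitzo take the following data in Theorem D.

| $m$ | admissible set | $e_2$ | $e_3$ | $r$ | $a$ | $c$ |
|---|---|---|---|---|---|---|
| 5 | $g^5,g^{14},g^{25}$ | $g^{25}$ | $g^{13}$ | $g^{28}$ | $g^4$ | $g^{23}$ |
| 7 | $g,g^{55},g^{126}$ | $g^{45}$ | $g^{55}$ | $g^{86}$ | $g^{65}$ | $g^{75}$ |

Here $r^2=e_2$, so $(a,a,c)$ is extreme. Also $\operatorname{Tr}a=\operatorname{Tr}c=0$. Hence $(\bar a,a+c)$ satisfies (8).

For Payne, let $a\neq0$. The radical of $\operatorname{Tr}(ay^5+\beta y^3+ay)$ is the set of roots in $F$ of
$$a^4u^{16}+\beta^4u^8+\beta^2u^2+au=u\,\pi(u)\big(1+u^5\pi(u)\big),\qquad\pi(u)=a^2u^5+\beta^2u+a.$$
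Its dimension is odd and at most $4$, hence at most $3$. Take the following values.

| $m$ | $a$ | $\beta$ | roots of $\pi$ |
|---|---|---|---|
| 5 | $g^4$ | $g^{29}$ | $g^6,g^9,g^{29}$ |
| 7 | $g^{75}$ | $g^3$ | $g^{99},g^{102},g^{120}$ |

In each row the three roots are linearly independent over $\mathbb F_2$, and the form vanishes at each of them. So $|R(a,\beta,a)|=2\sigma$ by (F1). Also $\operatorname{Tr}a=\operatorname{Tr}\beta=0$. Hence $(a,(a+\beta)^2)$ satisfies (8). ∎

## 7. Proof of Lemma 1

We realize the sum as a trace on a commutative semisimple algebra. The construction is inspired by Kontsevich's explicit algebras of Hecke operators [10], but uses no result from there.

Let $\mathcal A$ be the real vector space with basis $\mathbf 1$, $B$ and $[x]$ for $x\in F$. Write $A=[0]$. Define a symmetric bilinear form by
$$\langle\mathbf 1,\mathbf 1\rangle=1/q,\qquad\langle A,B\rangle=1,\qquad\langle[x],[x]\rangle=\chi(1/x)\quad(x\ne0),$$
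with all other pairings of basis vectors zero.

Let $*$ be the linear involution that fixes $\mathbf 1$, swaps $A$ and $B$, and multiplies $[x]$ by $\chi(1/x)$ for $x\ne0$. It preserves the form. The form $(v,v')=\langle v,v'^*\rangle$ is positive definite, and the basis is orthogonal for it.

Define a commutative product with identity $\mathbf 1$ by
$$[x][y]=q\langle[x],[y]\rangle\mathbf 1+\chi(xy)B+\sum_{u\ne0}\chi\big((x+y)u+1/u\big)[u+xyu^2]\tag{9}$$
for $x,y\in F$, together with $AB=q\mathbf 1$ and $Bv=(A\,v^*)^*$. In particular,
$$A[x]=B+\sum_{u\ne0}\chi(xu+1/u)[u]\qquad(x\in F).\tag{10}$$

**Step 1: $*$ is multiplicative.** For products involving $A$ or $B$ this holds by definition. Let $xy\ne0$. In (9), the substitution $u\mapsto u+1/(xy)$ preserves $z=u+xyu^2$. When $z\ne0$ it multiplies the summand by $\chi(1/x+1/y+1/z)$. The coefficients of $A$ and $B$ are $\chi(1/x+1/y+xy)$ and $\chi(xy)$. Hence $([x][y])^*=\chi(1/x+1/y)[x][y]$, as required.

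**Step 2: $\langle v_1v_2,v_3\rangle$ is symmetric.** It suffices to check basis vectors. The definitions give $\langle v_1v_2,\mathbf 1\rangle=\langle v_1,v_2\rangle$, so we may exclude $\mathbf 1$. If both $A$ and $B$ occur, the value is $0$ in every order. If $B$ occurs but $A$ does not, apply $*$. Finally, (9) gives
$$\langle[x][y],[z]\rangle=\begin{cases}\chi(xy+yz+zx),&xyz=0,\\[2pt]\displaystyle\sum_{\beta^2+\beta=xyz}\chi\big(\beta(1/x+1/y+1/z)\big),&xyz\ne0,\end{cases}$$
where in the second case we put $\beta=xyu$. Both expressions are symmetric.

**Step 3: $\langle v_1v_2,v_3v_4\rangle$ is symmetric.** Again take basis vectors. If $\mathbf 1$ occurs, use Step 2. By (10) and orthogonality of characters, $(Av,Av')=q(v,v')$ for all $v,v'$. Hence
$$\langle Av,Bv'\rangle=q\langle v,v'\rangle=\langle AB,vv'\rangle,$$
which settles the case where both $A$ and $B$ occur. Applying $*$ if necessary, we are left with $[x],[y],[x'],[y']$ for $x,y,x',y'\in F$.

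Put $s=x+y$, $P=xy$, $s'=x'+y'$ and $P'=x'y'$. By (9),
$$\langle[x][y],[x'][y']\rangle=q\langle[x],[y]\rangle\langle[x'],[y']\rangle+\sum\chi(su+s'u'+\kappa).\tag{11}$$
The sum runs over the points $(u,u')$ of the conic $u+Pu^2=u'+P'u'^2$. Writing $z$ for the common value, the conventions are:

- if $z\ne0$, then $\kappa=1/u+1/u'+1/z$;
- if exactly one of $u,u'$ is zero, then $\kappa=P+P'$;
- the other points with $z=0$ are omitted.

Let $E_1,\dots,E_4$ be the elementary symmetric functions of $x,y,x',y'$. For $w\in F$ put
$$n=w+\sqrt{E_4}\,w^2,\qquad u=n+P'w^2,\qquad u'=n+Pw^2,\qquad\delta=1+(P+P')n.$$
Direct expansion shows that $(u,u')$ lies on the conic, and that
$$z=n\delta,\qquad uu'=w^2\delta,\qquad u+u'=(P+P')w^2,\qquad su+s'u'=E_1n+E_3w^2.$$
So the point is omitted exactly when $n=0$. Otherwise $\kappa=1/n$, whether or not $\delta=0$. The parametrization is injective, so these points contribute
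$$\sum_{w:\,n\ne0}\chi(E_1n+E_3w^2+1/n),$$
which is symmetric in $x,y,x',y'$.

If $P\ne P'$, we have covered the whole conic, because $u+u'$ determines a point through the equation $\sqrt P\,u+\sqrt{P'}\,u'=\sqrt{u+u'}$.

If $P=P'$, then $u=u'=w$. What remains of the conic is empty when $P=0$, and is the line $u+u'=1/P$ when $P\ne0$. On this line $\kappa=0$. It therefore contributes $q\chi(1/x+1/y)$ if $s=s'$, that is, if $\{x,y\}=\{x',y'\}$, and $0$ otherwise.

If $x,y,x',y'$ are all equal, there is nothing to prove. Otherwise, add this last contribution to the first term of (11). The total is $q\chi(1/\alpha+1/\beta)$ when the four elements form a multiset $\{\alpha,\alpha,\beta,\beta\}$ with $\alpha\beta\ne0$, and is $0$ in every other case. This is symmetric too.

**Step 4: conclusion.** Steps 2 and 3 give
$$\langle(v_1v_2)v_3,v_4\rangle=\langle v_1v_2,v_3v_4\rangle=\langle v_2v_3,v_1v_4\rangle=\langle v_1(v_2v_3),v_4\rangle,$$
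so $\mathcal A$ is associative. For the form $(\,,)$, the adjoint of multiplication by $v$ is multiplication by $v^*$. These operators commute, so they are normal. Thus $\mathcal A$ has no nonzero nilpotents, and $\mathcal A\otimes\mathbb C\cong\mathbb C^{q+2}$.

The field automorphism $\phi$ induces an algebra automorphism of $\mathcal A$, sending $[x]$ to $[\phi(x)]$ and fixing $\mathbf 1$ and $B$. It permutes the primitive idempotents $\varepsilon$ of $\mathcal A\otimes\mathbb C$. Write $A\varepsilon=\lambda_\varepsilon\varepsilon$.

Compute the trace of $v\mapsto A\,\phi(v)$ first in the original basis, using (10), and then in the basis of idempotents. This gives
$$\sum_{x\ne0}\chi\big(x\phi(x)+1/x\big)=\sum_{\phi(\varepsilon)=\varepsilon}\lambda_\varepsilon.$$
The right side depends only on the group generated by $\phi$. The last assertion of the lemma follows because $x\mapsto\bar x$ and $x\mapsto x^2$ generate the same group. ∎
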